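\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\def\rr{\mathbb R}
\def\nn{\mathbb N}
\def\var{\varepsilon}
\def\la{\lambda}
\def\mcl{\mathcal L}
\def\mcs{\mathcal S}
\def\cls{\overline{\mathcal S}}
\def\id{\operatorname{Id}}
\def\Sp{\operatorname{Sp}}
\title{Compositions of billiard reflections without inverses:\\ local density and global rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\gamma\subset\rr^{n+1}$ be a smooth closed strictly convex hypersurface. Glutsyuk proved that Hamiltonian maps of its phase cylinder are $C^\infty$-limits of compositions of reflections from small deformations of $\gamma$ and of their inverses, and he asked whether the inverses can be omitted. We answer this question for every $\gamma$ and in every dimension. Locally the answer is positive: however small the deformations are required to be in a $C^k$-norm, every symplectomorphism is, near every line, a $C^\infty$-limit of compositions of reflections alone. Every finite symplectic jet is realized exactly. Globally the answer is negative: the only maps of the phase cylinder that can be approximated with arbitrarily small deformations are the iterates of the billiard map of $\gamma$. Global density fails even if all strictly convex mirrors are allowed.
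\end{abstract}

\tableofcontents

\section{Main results: local density and global rigidity of the reflection pseudo-semigroup}

A mirror transforms oriented lines symplectically \cite{tab95}. Plakhov, Tabachnikov and Treschev \cite{ptt} asked for a description of the symplectic maps produced by several successive mirrors. Glutsyuk \cite{gl} showed that, up to approximation, all Hamiltonian maps of the phase cylinder of a convex hypersurface $\gamma$ are produced by mirrors close to $\gamma$, provided that inverses of reflections are also used. He asked whether this remains true without inverses; see \cite[Subsection 1.6]{gl} and his Problem 2 in \cite{bfg}.

We show that inverses can be omitted locally (Subsection 1.2) and cannot be omitted globally (Subsection 1.3). The definitions are given in Subsection 1.1. Subsection 1.4 contains the plan of the proofs, and Subsection 1.5 discusses earlier work.

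\subsection{The reflection pseudo-semigroup}

Let $n\geq1$. We write an oriented line in $\rr^{n+1}$ as $(u,y)$, where $u\in S^n$ is its direction and $y\perp u$ is its point closest to the origin. The space of lines $\mcl=TS^n$ carries the symplectic form $\omega=d\beta$, where $\beta=\langle y,du\rangle$. Note that $\beta=\langle x,du\rangle$ for every point $x$ of the line.

A {\it mirror} is a closed $C^\infty$-smooth strictly convex hypersurface $\Gamma\subset\rr^{n+1}$; strict convexity means that the second fundamental form is positive definite. The map $T_\Gamma:\mcl\to\mcl$ reflects each line crossing $\Gamma$ transversally at its last point of intersection with $\Gamma$, and fixes the other lines. It is smooth and symplectic outside the set of tangent lines. We fix a mirror $\gamma$ and set $T=T_\gamma$. The {\it phase cylinder} $\Pi$ is the set of lines crossing $\gamma$ transversally.

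\begin{definition}
A {\it word} of length $N\geq1$ is a composition $T_{\Gamma_N}\circ\dots\circ T_{\Gamma_1}$, considered on an open set of lines for which no tangency with a mirror occurs. Given $\alpha>0$ and $k\in\nn$, a mirror is {\it admissible} if it is the image of a smooth embedding $\iota:\gamma\to\rr^{n+1}$ with $\|\iota-\id\|_{C^k}<\alpha$. The words with admissible mirrors are called admissible; they form the {\it reflection pseudo-semigroup} $\mcs(\alpha,k)$.

A diffeomorphism $F:V\to F(V)$ belongs to the {\it closure} $\cls(\alpha,k)$ if there are $F_j\in\mcs(\alpha,k)$ that, on every compact subset of $V$, are defined for large $j$ and converge to $F$ with all derivatives.
\end{definition}

The closure is stable under restrictions, compositions and limits. As in \cite{gl}, a symplectomorphism $F:V\to F(V)$ between domains in $U$ is {\it $U$-Hamiltonian} if it is joined to the identity by a smooth path of symplectic embeddings $F_t:V\to U$ whose velocity fields are Hamiltonian on $F_t(V)$.

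By \cite[Theorem 1.5, Corollary 1.7]{gl}, for all $\alpha$ and $k$ the $\Pi$-Hamiltonian maps are limits of compositions of admissible words and their inverses. The question is whether they belong to $\cls(\alpha,k)$.

\subsection{Main results in the local case: density}

\begin{theorem}\label{tloc}
For every mirror $\gamma$, every $\alpha>0$ and every $k\in\nn$ the following statements hold.

1) Each line $z\in\Pi$ has a neighborhood $U\subset\Pi$ such that $\cls(\alpha,k)$ contains all $U$-Hamiltonian symplectomorphisms between domains in $U$.

2) Let $F:V\to V'$ be any symplectomorphism between domains in $\Pi$. Then each $z\in V$ has a neighborhood on which $F$ belongs to $\cls(\alpha,k)$.
\end{theorem}

In particular, $T^{-1}$ is locally a limit of compositions of reflections. For jets no limit is needed.

\begin{theorem}\label{tjet}
Let $\alpha>0$, $k,r\in\nn$ and $z,z'\in\Pi$. The $r$-jet of every symplectic germ $(\Pi,z)\to(\Pi,z')$ is the $r$-jet of a word in $\mcs(\alpha,k)$.
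\end{theorem}

In the words constructed for these two theorems every mirror is actually hit: the convention that lines missing a mirror are fixed is not used.

\subsection{Main results in the global case: rigidity}

Let $D$ be the diameter of $\gamma$, and let $\Delta\subset\Pi$ be the compact set of lines containing a chord of $\gamma$ of length $D$. In the next two statements
\begin{equation}\label{hypv}
V\subset\Pi\text{ is open and contains either }\Delta\text{ or an isolated point of }\Delta.
\end{equation}
The main example is $V=\Pi$. Norms of differentials refer to a fixed Riemannian metric on $\mcl$.

\begin{theorem}\label{tgrow}
Let $V$ satisfy (\ref{hypv}). There exist $\delta,C>0$ and a finite union of closed balls $K\subset V$ with the following property. If a word $F$ of length $N$ is defined on $K$, and its mirrors are within Hausdorff distance $\delta$ of $\gamma$, then
$$N\leq C\bigl(1+\max_K\|dF\|\bigr).$$
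\end{theorem}

The iterates of the billiard map in a circle show that the linear rate is optimal.

\begin{corollary}\label{crig}
Let $V$ satisfy (\ref{hypv}), and let $k\geq2$.

1) A map $F$ defined on $V$ belongs to $\cls(\alpha,k)$ for every $\alpha>0$ if and only if $F=T^N|_V$ for some $N\geq1$.

2) For small $\alpha$, every element of $\cls(\alpha,k)$ defined on $V$ is a finite composition of reflections from convex hypersurfaces of class $C^{k-1,1}$.

3) For small $\alpha$, the set $\cls(\alpha,k)$ contains neither $T^{-1}|_V$, nor any map of $V$ that is sufficiently $C^1$-close to the identity on $K$.
\end{corollary}

Thus Glutsyuk's question has a negative answer for every $\gamma$. Moreover, at an isolated point of $\Delta$ (for example, at the major axis of an ellipse) the neighborhood in Theorem \ref{tloc} cannot be chosen independently of $\alpha$. The next theorem shows that large convex deformations do not restore global density.

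\begin{theorem}\label{tall}
There exist compactly supported Hamiltonian diffeomorphisms of $\Pi$, arbitrarily $C^\infty$-close to the identity, that are not $C^1$-limits of words on compact subsets of $\Pi$, even if arbitrary mirrors are allowed.
\end{theorem}

\subsection{Plan of the proofs}

Theorem \ref{tjet} is proved in Section 2. Its main step produces arbitrary linear parts from chains of nearly grazing reflections. Theorem \ref{tloc} is proved in Section 3. We start with a word tangent to the identity to high order, repeat it many times, and deform the mirrors so as to cancel the accumulated error. A Nash--Moser iteration of this procedure gives words converging to the identity on a fixed ball, and these words replace the inverses.

The global results are proved in Section 4, which is independent of Sections 2 and 3. For Theorem \ref{tgrow} we compare the length of a longest trajectory with the mean length of trajectories.

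\subsection{Historical remarks and an open problem}

The closest earlier work is \cite{gl}. It is based on Perline's formula \cite{perline} for the derivative of a reflection with respect to the mirror. We use this formula, and in Subsection 3.4 we follow the passage from vector fields to maps given in \cite[Subsection 4.1]{gl}. Berger and Turaev \cite{bt} approximated Hamiltonian maps by compositions of shears depending only on positions or only on momenta; our expansion in brackets of functions of two transversal fibrations is in the same spirit. Related reachability results for mechanical systems are given in \cite{kps}. For periodic orbits of a single billiard table, perturbations of the derivative were studied in \cite{bessa}, and high-order tangency to the identity was studied in the plane by Callis \cite{callis}.

Several other ideas are borrowed. The use of recurrence for controllability goes back to Lobry \cite{lobry}. The commutator argument of Subsection 2.3 is standard for subsemigroups of nilpotent groups \cite{hhl}. The iteration in Section 3 follows Moser's method \cite{moser}. Polterovich \cite{polt} used differences of actions to bound from below the derivatives of iterates of a symplectic map. The generating function of Subsection 4.3 appears in the work of Bialy and Mironov \cite{bm}.

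Our results leave the following question open.

\medskip
{\bf Open Problem.} Do there exist $\gamma$ and a non-empty open set $V\subset\Pi$ such that $\id|_V\in\cls(\alpha,k)$ for all $\alpha$ and $k$?
\medskip

A negative answer would imply that periodic points of $T$ never fill an open set, which is a weak form of Ivrii's conjecture; see \cite{bfg}.

\section{Realization of jets. Proof of Theorem \ref{tjet}}

In Sections 2 and 3 all words are admissible. We may assume that $k\geq2$ and that $\alpha$ is so small that the image of every smooth $\iota$ with $\|\iota-\id\|_{C^k}<\alpha$ is a mirror. Our conventions are
$$i_{X_H}\omega=dH,\qquad \{G,H\}=dH(X_G),\qquad [X_G,X_H]=X_{\{G,H\}}.$$

Let $\Gamma$ be an admissible mirror with exterior unit normal $\vec n$. For $f\in C^\infty(\Gamma)$ put
$$\Gamma_f=\{x+f(x)\vec n(x)\mid x\in\Gamma\},\qquad \Phi_f=T_\Gamma^{-1}\circ T_{\Gamma_f}.$$
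The mirror $\Gamma_f$ is admissible if $\|f\|_{C^k}$ is small enough. Perline's formula (\cite[p.~623]{perline}, see also \cite[Subsection 1.4]{gl}) states that on the lines crossing $\Gamma$ transversally the field $\frac d{dt}\Phi_{tf}|_{t=0}$ has the Hamiltonian
\begin{equation}\label{perl}
w(z)f(x(z)),\qquad w(z)=\pm2\langle u,\vec n(x(z))\rangle\neq0.
\end{equation}
Here $x(z)$ is the reflection point of the line $z=(u,y)$. The sign is fixed by the conventions and plays no role.

\subsection{Moving one line}

\begin{lemma}\label{lmove}
Each $z\in\Pi$ has a neighborhood $U$ and a family of words $W_{a,b}$, depending smoothly on $a,b\in U$, with $W_{a,b}(a)=b$. Every line in $\Pi$ is sent to every other line in $\Pi$ by some word.
\end{lemma}

\begin{proof}
Let $x_1,x_2$ be the reflection points of $z$ and $Tz$. Let $f_j$ run through an $n$-dimensional space of functions on $\gamma$ that vanish at $x_j$ and have all possible differentials there. Tilting a mirror at the reflection point moves the reflected line arbitrarily in the pencil of lines through this point. Hence the differential at zero of
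$$(f_1,f_2)\mapsto T_{\gamma_{f_2}}T_{\gamma_{f_1}}(z)$$
has image $dT(P_1+P_2)$, where $P_j\subset T_{Tz}\mcl$ is tangent to the pencil through $x_j$. The spaces $P_1,P_2$ are complementary, since $x_1\neq x_2$. By the Implicit Function Theorem, any line near $z$ is sent to any line near $T^2z$ by a word of length two that depends smoothly on the two lines. The same holds for the pair $T^{-2}z$, $z$.

By Poincar\'e recurrence there are $z_1$ and $m\geq4$ such that $z_1$ and $T^mz_1$ are as close to $z$ as we wish. Define $W_{a,b}$ by the route $a\mapsto T^2z_1\mapsto T^{m-2}z_1\mapsto b$. The last statement follows because $\Pi$ is connected.
\end{proof}

\subsection{Linear parts: nearly grazing reflections}

Choose a point of $\gamma$, and let $\kappa_1,\dots,\kappa_n$ be the principal curvatures there. Translate $\gamma$ slightly along the interior normal at this point. We get an admissible mirror $\gamma'$, on which the chosen point becomes a point $o$ lying inside $\gamma$. Let $z_0\in\Pi$ be tangent to $\gamma'$ at $o$ in the first principal direction. A {\it loop} is a word fixing $z_0$. Write $\Sp$ for the linear symplectic group of $T_{z_0}\mcl$.

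\begin{proposition}\label{plin}
The differentials of loops at $z_0$ are dense in $\Sp$.
\end{proposition}

\begin{proof}
Consider the osculating circle at $o$ of the normal section of $\gamma'$ along $z_0$. Its radius is $\varrho=1/\kappa_1$. Let $z(\phi)$ be its oriented tangent lines, where $\phi$ is the angular parameter and $z(0)=z_0$. On $T_{z(\phi)}\mcl$ we use the symplectic coordinates $(q,p)\in\rr^n\times\rr^n$, where $q$ is the orthogonal displacement of the line at the tangency point and $p$ is the variation of its direction. The first basic vector is radial, and the others are the remaining principal directions at $o$.

The lines $z(\phi)$ and $z(\phi+2\theta)$ meet at distance $l=\varrho\tan\theta$ from both tangency points. A mirror passing through their intersection with radial exterior normal reflects the first line to the second. For all small $\phi\geq0$ and $\theta>0$ there is such an admissible mirror whose second fundamental form at this point is any matrix $B$ from a fixed neighborhood of $\operatorname{diag}(\kappa_1,\dots,\kappa_n)$. Indeed, it suffices to write $\gamma'$ as a graph near $o$ and add a small polynomial of degree two multiplied by a fixed bump function.

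Set $F_l(q,p)=(q+lp,p)$ and, for a symmetric matrix $Q$, $K_Q(q,p)=(q,p-Qq)$. By the classical mirror equation, the differential of the above reflection is
$$M(\theta,B)=\sigma F_lK_QF_l,$$
where $\sigma$ changes the signs of $q_1,p_1$, and the quadratic form $Q$ is $2\sin\theta$ times the pullback of $B$ by the projection along the incident line to the tangent hyperplane of the mirror. This projection is $q\mapsto(-q_1/\sin\theta,q_2,\dots,q_n)$. Therefore
$$Q_{11}=\frac{2B_{11}}{\sin\theta},\qquad Q_{1j}=-2B_{1j},\qquad Q_{ij}=2B_{ij}\sin\theta\qquad(i,j\geq2).$$

Let $\Sigma\subset\Sp$ be the set of limits of products $M(\theta_m,B_m)\cdots M(\theta_1,B_1)$ along sequences with $\sum\theta_i\to0$; the number $m$ may vary. It is a closed semigroup. A diagonal argument gives the following property.

\smallskip
$(*)$ {\it Consider a convergent sequence of products of a fixed number of factors, each of which either lies in $\Sigma$ or equals $M(\theta,B)$ with $\theta\to0$. Then its limit lies in $\Sigma$.}
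\smallskip

\noindent The factors in $(*)$ need not be bounded. We show that $\Sigma=\Sp$.

{\bf Step 1:} {\it $\Sigma$ contains the group $\mathcal H=\operatorname{SL}_2(\rr)$ acting on $(q_1,p_1)$ and fixing the other coordinates.} Take $B$ diagonal. Then $M(\theta,B)$ acts on the other coordinates as $\id+O(\theta)$. On $(q_1,p_1)$ it acts as $d_l\,m(c)\,d_l^{-1}$, where
$$d_l=\operatorname{diag}(l^{1/2},l^{-1/2}),\qquad m(c)=\begin{pmatrix}c-1&c-2\\ c&c-1\end{pmatrix},\qquad c=\frac{2\varrho B_{11}}{\cos\theta}.$$
For small $\theta$ the number $c$ can be chosen freely in a fixed open interval containing $2$. Choose $j\geq5$ so that $c_0=1+\cos(2\pi/j)$ lies in this interval. Then $m(c_0)$ is conjugate to a rotation by $\pm2\pi/j$, so its inverse is a positive power of it.

The products $m(c_0)^{-1}m(c)$ fill a neighborhood of the identity in a one-parameter unipotent group. Its conjugates by $m(c_0)^i$, $i=0,1,2$, have distinct fixed lines, so their generators span the Lie algebra of $\mathcal H$. Thus products of a bounded number of matrices $m(c)$ cover a neighborhood of the identity in $\mathcal H$.

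It follows that, for fixed $h\in\mathcal H$, the matrix $d_l^{-1}hd_l$ is a product of $O(|\log\theta|)$ matrices $m(c)$. The corresponding product of matrices $M(\theta,B)$ acts as $h$ on $(q_1,p_1)$ and as $\id+O(\theta|\log\theta|)$ on the other coordinates. Its total angle tends to zero, so $h\in\Sigma$. For $n=1$ this already gives $\Sigma=\Sp$.

{\bf Step 2:} {\it $\Sigma$ contains all the maps $K_Q$.} In the formula for $M(\theta,B)$ write $F_l=F'F''$ and $K_Q=K'K''$. Here $F'\in\mathcal H$, the map $F''$ acts on the other coordinates, and $K'\in\mathcal H$ corresponds to the entry $Q_{11}$. Then
$$M(\theta,B)=(\sigma F'K')\,(F''K''F'')\,F'.$$
By Step 1 and $(*)$, the limit of $F''K''F''$ as $\theta\to0$ lies in $\Sigma$. This limit is the map $K_Q$ whose only non-zero entries are $Q_{1j}=Q_{j1}=-2B_{1j}$, $j\geq2$. These entries are arbitrary small numbers of either sign.

Hence the Lie algebra of the closed group $\Sigma\cap\Sigma^{-1}$ contains the quadratic Hamiltonians $q_1q_j$, $j\geq2$. Conjugating by $\mathcal H$ we get $p_1q_i$, and then $\{p_1q_i,q_1q_j\}=\pm q_iq_j$ for $i,j\geq2$. Together with $q_1^2$ this gives all quadratic forms in $q$.

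{\bf Step 3:} {\it $\Sigma=\Sp$.} Take $B$ diagonal with $c=c_0$. The four $n\times n$ blocks of $M(\theta,B)$ are diagonal, and for small $\theta$ the upper right block $b$ is invertible. Multiplying on both sides by suitable maps $K_Q$, we obtain the matrix $J$ below. For every symmetric matrix $P$,
$$J=\begin{pmatrix}0&b\\-b^{-1}&0\end{pmatrix},\qquad JK_{b^{-1}Pb^{-1}}J^3=\begin{pmatrix}\id&P\\0&\id\end{pmatrix}.$$
By $(*)$ the last matrix lies in $\Sigma$. These matrices and the maps $K_Q$ generate $\Sp$.

Finally, a chain of the above reflections sends $z_0$ to $z(\phi)$ with $\phi=2\sum\theta_i$. Close it to a loop by the word $W_{z(\phi),z_0}$ of Lemma \ref{lmove}. As $\phi\to0$, the differential of the closing word tends to a fixed $g_0\in\Sp$. So the differentials of loops accumulate at every point of $g_0\Sigma=\Sp$.
\end{proof}

\subsection{Higher jets}

Fix Darboux coordinates centered at $z_0=0$, and fix a loop $W_0$. Let $\Gamma$ be its first mirror and $x_0\in\Gamma$ the reflection point of $z_0$. Given loops $V_1,\dots,V_{m+1}$, put
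\begin{equation}\label{marked}
G_1=V_1,\qquad G_{i+1}=V_{i+1}W_0G_i,\qquad W=G_{m+1}.
\end{equation}
If we replace the first mirror in the $i$-th copy of $W_0$ by $\Gamma_{f_i}$, the word $W$ becomes
\begin{equation}\label{pert}
W\circ(G_m^{-1}\Phi_{f_m}G_m)\circ\dots\circ(G_1^{-1}\Phi_{f_1}G_1).
\end{equation}
By Proposition \ref{plin}, the differentials $dG_i(0)$ can be made arbitrarily close to any prescribed elements of $\Sp$.

Let $J^r$ be the group of $r$-jets of symplectic germs fixing $0$, and let $S_r\subset J^r$ be the semigroup of jets of loops. Let $\mathcal K_r$ be the kernel of $J^r\to J^{r-1}$, with $\mathcal K_1=\Sp$. Its Lie algebra is the space $\mathcal P_{r+1}$ of homogeneous polynomials of degree $r+1$. For $r\geq2$ the map $P\mapsto\id+X_P$ identifies the additive group $\mathcal P_{r+1}$ with $\mathcal K_r$. Conjugation by a jet acts on $\mathcal P_{r+1}$ through its linear part.

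\begin{proposition}\label{pjet}
One has $S_r=J^r$ for every $r\geq1$.
\end{proposition}

\begin{proof}
{\bf Claim.} {\it $S_r$ contains a non-empty open subset of a coset of $\mathcal K_r$.}

Let $f$ be the $(r+1)$-th power of a function on $\Gamma$ that vanishes at $x_0$ with non-zero differential. The $r$-jets of $\Phi_{tf}$ form a curve in $\mathcal K_r$. By (\ref{perl}), its initial velocity is a non-zero multiple of $\ell^{r+1}$ for a non-zero linear form $\ell$. Powers of linear forms span $\mathcal P_{r+1}$, and $\Sp$ is transitive on non-zero linear forms. So we can choose the loops in (\ref{marked}) so that the polynomials $(\ell\circ dG_i(0))^{r+1}$ span $\mathcal P_{r+1}$. With $f_i=t_if$, the $r$-jet of (\ref{pert}) is then a submersion at $t=0$ to a coset of $\mathcal K_r$. This proves the claim.

For $r=1$ the semigroup $S_1$ is dense and contains a non-empty open set $\mathcal O$. For every $g\in\Sp$ the set $g\mathcal O^{-1}$ meets $S_1$, so $g\in S_1$.

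Let $r\geq2$ and $S_{r-1}=J^{r-1}$. It suffices to show that the additive semigroup $\mathcal A=S_r\cap\mathcal K_r$ is all of $\mathcal P_{r+1}$. For each $g\in S_r$ there is $g^*\in S_r$ with $g^*g\in\mathcal A$. Hence $\mathcal A$ has interior points, by the claim. We show that a linear functional $\xi$ that is non-negative on $\mathcal A$ must vanish.

Let $r=2$. Take $g\in S_2$ with linear part $-\id$. For $P\in\mathcal A$ and $j\in\nn$ the element $g^*\circ(jP)\circ g=g^*g-jP$ lies in $\mathcal A$, because $P$ is cubic. Letting $j\to\infty$ gives $\xi(P)\leq0$. So $\xi$ vanishes on $\mathcal A$, and $\xi=0$.

Let $r\geq3$. Given $P\in\mathcal P_3$ and $Q\in\mathcal P_r$, the induction hypothesis provides $g,h\in S_r$ with $g=\id+X_P+O(|z|^3)$ and $h=\id+X_Q+O(|z|^r)$. The subgroup $\mathcal K_r$ commutes with all jets tangent to the identity. Therefore
$$g^jh^j(g^*)^j(h^*)^j=\pm j^2\{P,Q\}+j\,(g^*g)+j\,(h^*h)\in\mathcal A,$$
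with a universal sign. Letting $j\to\infty$, and then replacing $P$ by $-P$, we get $\xi(\{P,Q\})=0$. These brackets span $\mathcal P_{r+1}$, since $\{\ell^2\ell',\ell^r\}=r\{\ell',\ell\}\ell^{r+1}$ for linear forms $\ell,\ell'$. So $\xi=0$.

Thus the convex cone generated by $\mathcal A$ is the whole space. For an interior point $P$ of $\mathcal A$ write $-P=\sum t_iP_i$ with $P_i\in\mathcal A$ and $t_i\geq0$. Moving $P$ slightly, we make the $t_i$ rational. Clearing denominators shows that $0$ is an interior point of $\mathcal A$. Hence $\mathcal A=\mathcal P_{r+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tjet}]
Let $F$ be the given germ. By Lemma \ref{lmove} there are words with $W_1(z)=z_0$ and $W_2(z_0)=z'$. Choose a loop $W$ with the same $r$-jet as $W_2^{-1}FW_1^{-1}$. Then $W_2WW_1$ is the required word.
\end{proof}

\section{Approximation of the identity. Proof of Theorem \ref{tloc}}

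We work in the Darboux chart centered at $z_0=0$. Let $B_\rho$ be the closed ball of radius $\rho$ centered at $0$. For a function or a map on a ball, and for $\la\geq1$, set
$$\|v\|_s=\max_{0\leq m\leq s}\sup|D^mv|,\qquad |v|_{s,\la}=\max_{0\leq m\leq s}\la^{-m}\sup|D^mv|.$$
By rescaling, on balls of radius at least $1/\la$ the usual interpolation inequalities hold for the norms $|\cdot|_{s,\la}$, with constants independent of $\la$ and of the radius. In particular,
\begin{equation}\label{interp}
|v|_{m,\la}\leq C_s\|v\|_0^{1-m/s}|v|_{s,\la}^{m/s},\qquad |v|_{s,\la}\leq C_s\bigl(\|v\|_0+\la^{-s}\|D^sv\|_0\bigr).
\end{equation}

\subsection{Expansion of Hamiltonian fields in brackets}

\begin{proposition}\label{pcontr}
For every $r\in\nn$ there exist the following objects:
\begin{itemize}
\item closed balls $B\subset\operatorname{int}B'$ centered at $0$, and a loop $R_0=\id+O(|z|^{r+1})$ defined on a neighborhood of $B'$;
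\item a countable set of indices $\nu$ with weights $|\nu|\geq1$, such that the number of indices of weight at most $\mu$ is $O(\mu^{2n})$;
\item a number $t_0>0$ and smooth families of symplectic embeddings $\Phi^\nu_t,\Psi^\nu_t:B'\to\rr^{2n}$, $|t|\leq t_0|\nu|^{-k}$, equal to the identity at $t=0$, with initial velocities $X_\nu,Y_\nu$.
\end{itemize}
They have the following properties.

(i) The maps $R_0\circ\Phi^\nu_t$ and $R_0\circ\Psi^\nu_t$ are admissible words.

(ii) The derivatives of order $m$ of $\Phi^\nu_t(z)$ and $\Psi^\nu_t(z)$ in $(t,z)$ are bounded by $C_m|\nu|^m$.

(iii) For every $H\in C^\infty(B')$ there are real numbers $c_\nu(H)$ such that
$$X_H=\sum_\nu c_\nu(H)[X_\nu,Y_\nu]\ \text{ on }B,\qquad |c_\nu(H)|\leq C_s\|H\|_s|\nu|^{-s}\ \text{ for all }s\geq0.$$
\end{proposition}

We call the maps $\Phi^\nu_t$, $\Psi^\nu_t$ {\it controls}. By (ii), the series in (iii) converges with all derivatives.

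\begin{proof}
Fix local coordinates on $\Gamma$ centered at $x_0$. By (\ref{perl}) and (\ref{pert}), a deformation of the $i$-th marked mirror in (\ref{marked}) has the Hamiltonian $(w\circ G_i)\,f(x\circ G_i)$. The map $x\circ G_i$ is a submersion to $\rr^n$ with Lagrangian fibers, since pencils of lines are Lagrangian. By Proposition \ref{pjet}, the differentials $dG_i(0)$ can now be prescribed exactly.

Choose $g\in\Sp$ such that $\ker dx(0)$ and $g^{-1}\ker dx(0)$ are transversal. Consider two marked mirrors for which the differentials are $h$ and $gh$, where $h\in\Sp$. Write their Hamiltonians as $w_1f_1(x')$ and $w_2f_2(x'')$. Then $(x',x'')$ is a coordinate system near $0$, and
\begin{equation}\label{brack}
\{w_1f_1(x'),w_2f_2(x'')\}=\mathcal D\bigl(f_1(x')f_2(x'')\bigr),
\end{equation}
where
$$\mathcal D=w_1w_2\sum_{i,j}\{x'_i,x''_j\}\partial_{x'_i}\partial_{x''_j}+w_1\sum_i\{x'_i,w_2\}\partial_{x'_i}+w_2\sum_j\{w_1,x''_j\}\partial_{x''_j}+\{w_1,w_2\}.$$
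The matrix $\{x'_i,x''_j\}$ is non-degenerate, because the two fibrations are Lagrangian and transversal. So the principal symbol of $\mathcal D$ at $0$ is a non-zero quadratic form. It depends only on $h$, and it runs through an $\Sp$-orbit as $h$ varies.

The representation of $\Sp$ on quadratic forms is irreducible. Hence we can choose finitely many pairs of marked mirrors, with operators $\mathcal D_1,\dots,\mathcal D_p$, and real constants $b_i$, such that the principal part of $\mathcal E=\sum b_i\mathcal D_i$ at $0$ is the Laplacian. By Proposition \ref{pjet}, choose the last loop in (\ref{marked}) so that $R_0=W$ has the $r$-jet of the identity.

Take $B'$ so small that each of the $p$ coordinate systems embeds it in the cube $(-\pi,\pi)^{2n}$, and that the Dirichlet problem for the elliptic operator $\mathcal E$ in $B'$ is uniquely solvable. By the maximum principle and the Schauder estimates \cite[Chapters 3, 6]{gt}, the solution of $\mathcal Ev=H$, $v|_{\partial B'}=0$, satisfies $\|v\|_s\leq C_s\|H\|_s$ for all $s\geq0$.

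Multiply $v$ by a fixed bump function supported inside $B'$ and equal to $1$ near a smaller ball $B$. In each of the $p$ coordinate systems expand the product in a Fourier series in the functions $f_1(x')f_2(x'')$, where $f_1$ is $\cos\langle\xi,x'\rangle$ or $\sin\langle\xi,x'\rangle$, and $f_2$ is $\cos\langle\eta,x''\rangle$ or $\sin\langle\eta,x''\rangle$, with $\xi,\eta\in\mathbb Z^n$. The indices are the triples $\nu=(i,f_1,f_2)$, with $|\nu|=1+|\xi|+|\eta|$.

Extend $f_1,f_2$ to $\Gamma$ by a fixed bump function equal to $1$ near $x_0$; if $B'$ was chosen small, this does not affect the lines under consideration. Let $\Phi^\nu_t$ and $\Psi^\nu_t$ be the factors in (\ref{pert}) given by the deformations $tf_1$ and $tf_2$ of the two mirrors of the $i$-th pair. Property (i) holds for small $t_0$. Applying $b_i\mathcal D_i$ to the $i$-th Fourier series, summing over $i$ and using (\ref{brack}), we get (iii).

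It remains to prove (ii). Conjugation by the fixed maps $G_i$ only changes the constants, so consider $\Phi_{tf}$ with $f=f_1$ or $f_2$. The base point $x\in\Gamma$ of the reflection of $z$ from $\Gamma_{tf}$, and the map $\Phi_{tf}$, are given by
$$x=\mathcal X(z,tf(x)),\qquad \Phi_{tf}(z)=\mathcal Y(z,tf(x),t\,df(x)),$$
where $\mathcal X$ and $\mathcal Y$ are smooth and independent of $f$. For $m\geq1$, the derivatives of order $m$ in $(t,x)$ of $tf$ and of $t\,df$ are $O(|\nu|^{m-1})$ and $O(|\nu|^m)$ respectively. Moreover, $tf$ and $t\,df$ are small if $t_0$ is small. Differentiating the first equation we find by induction that $D^m_{t,z}x=O(|\nu|^{m-1})$. The second equation then gives (ii).
\end{proof}

\subsection{Long compositions of maps close to the identity}

\begin{lemma}\label{lcomp}
Let $\la\geq1$ and $\rho\geq2/\la$. Let $v_1,\dots,v_L:B_\rho\to\rr^{2n}$ be smooth maps with $\sigma:=\sum\|v_i\|_2\leq1/\la$. Then $g=(\id+v_L)\circ\dots\circ(\id+v_1)$ is defined on $B_{\rho-1/\la}$, and on this ball
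\begin{equation}\label{second}
\Bigl\|g-\id-\sum_iv_i-\sum_{i>j}Dv_i\,v_j\Bigr\|_0\leq C\sigma^3,
\end{equation}
\begin{equation}\label{tame}
|g-\id|_{s,\la}\leq C_s\sum_i|v_i|_{s,\la}\qquad(s\geq2).
\end{equation}
The constants do not depend on $L$, $\la$, $\rho$.
\end{lemma}

\begin{proof}
The partial compositions $g_i=g_{i-1}+v_i\circ g_{i-1}$ move points by at most $\sigma$, so they are defined. They satisfy $g_{i-1}=\id+\sum_{j<i}v_j+O(\sigma^2)$. Taylor's formula for $v_i\circ g_{i-1}$ now gives (\ref{second}).

To prove (\ref{tame}), conjugate by the dilation with factor $\la$. This reduces the proof to the case $\la=1$, with $\sum\|v_i\|_1\leq1$. Put
$$b_m=\sum_i\|v_i\|_m,\qquad b=\min(1,b_s),\qquad M=\max(1,b_s)^{1/(s-1)}.$$
Then $\|g_i-\id\|_1\leq Cb_1$. Interpolation and H\"older's inequality give $b_m\leq CbM^{m-1}$ for $1\leq m\leq s$. We show by induction on $m=2,\dots,s$ that $\|D^mg_i\|_0\leq CbM^{m-1}$ for all $i$. The chain rule and the bounds for the lower derivatives give
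$$\|D^mg_i\|_0\leq(1+\|v_i\|_1)\|D^mg_{i-1}\|_0+C\sum_{j=2}^m\|v_i\|_jM^{m-j}.$$
Hence $\|D^mg_i\|_0\leq C\sum_{j=2}^mb_jM^{m-j}\leq CbM^{m-1}$. Since $bM^{s-1}=b_s$, this proves (\ref{tame}).
\end{proof}

\subsection{The iteration}

Let $a\in\nn$. A triple $(R,\rho,\la)$ is {\it $a$-good} if $\la\geq2$, $\rho\geq2/\la$, $B_\rho\subset B$, and $R=\id+E$ is a smooth symplectic map on $B_\rho$ with
$$\|E\|_0\leq\la^{-a},\qquad |E|_{30a,\la}\leq1.$$

\begin{lemma}\label{lstep}
There is an integer $a_0$, depending only on $n$ and $k$, with the following property. For any objects as in Proposition \ref{pcontr} and any $a\geq a_0$ there is $\Lambda(a)$ such that, for every $a$-good triple $(R,\rho,\la)$ with $\la\geq\Lambda(a)$, one can find controls $\Theta_1,\dots,\Theta_{L-1}$ for which
\begin{equation}\label{rprime}
R'=(R\Theta_{L-1})\circ\dots\circ(R\Theta_1)\circ R=\id+E'
\end{equation}
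is defined on $B_{\rho'}$, $\rho'=\rho-1/\la$, and satisfies there, with $\la'=\la^{11/10}$,
\begin{equation}\label{low}
\|E'\|_0\leq(\la')^{-a-1},
\end{equation}
\begin{equation}\label{high}
|E'|_{s,\la'}\leq C_{a,s}\,\la^{-1}(1+|E|_{s,\la})\quad\text{for all }s\geq30a.
\end{equation}
\end{lemma}

\begin{proof}
We write $P\lesssim Q$ if $P\leq C\la^AQ$, where {\it the exponent $A$ depends only on $n$}. The constant $C$ may depend on the objects of Proposition \ref{pcontr}, on $a$ and on the order $s$ of the norm being estimated, but not on the triple. Set
$$\var=\la^{-a},\qquad N=\lceil\var^{-1/5}\rceil,\qquad \mu=\la^{21/20},$$
so that $(\la/\mu)^{30a}=(\mu/\la')^{30a}=\var^{3/2}$. By (\ref{interp}), $\|E\|_2\lesssim\var$. By (ii) and (iii), for $30a>2n+3$ and $1\leq\zeta\leq\la'$ we have on $B$
\begin{equation}\label{tail}
\Bigl\|X_H-\sum_{|\nu|\leq\zeta}c_\nu(H)[X_\nu,Y_\nu]\Bigr\|_0\lesssim\zeta^{-30a}\|H\|_{30a}.
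\end{equation}

{\bf Step 1: blocks of controls.} For an index $\nu$ and a number $c\in\rr$ put $t=\sqrt{|c|}/N$ and $t'=t\operatorname{sign}c$. The {\it block} $(\nu,c)$ is the list of $4N$ controls consisting, in order of application, of $N$ copies of each of
$$\Phi^\nu_t,\quad\Psi^\nu_{t'},\quad\Phi^\nu_{-t},\quad\Psi^\nu_{-t'}.$$
Write $\Phi^\nu_t=\id+tX_\nu+t^2\widetilde X_\nu+\dots$ and $\Psi^\nu_t=\id+tY_\nu+t^2\widetilde Y_\nu+\dots$. For the controls $\id+v_i$ of one block, expand $\sum v_i+\sum_{i>j}Dv_i\,v_j$ in $t,t'$. The linear terms cancel. The quadratic terms add up to
$$N^2tt'(DY_\nu X_\nu-DX_\nu Y_\nu)+Nt^2(2\widetilde X_\nu-DX_\nu X_\nu+2\widetilde Y_\nu-DY_\nu Y_\nu).$$
The field $2\widetilde X_\nu-DX_\nu X_\nu$ is symplectic, being the derivative at $t=0$ of the symplectic field $(\partial_t\Phi_t^\nu)\circ(\Phi_t^\nu)^{-1}$. The same holds for $Y_\nu$. So the quadratic terms equal
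\begin{equation}\label{block}
c\,[X_\nu,Y_\nu]+\frac{|c|}NX_{Z_\nu},\qquad Z_\nu\in C^\infty(B'),\quad\|Z_\nu\|_s\leq C_s|\nu|^{s+3}.
\end{equation}
The second term is present because $\Phi^\nu_{-t}$ is not the inverse of $\Phi^\nu_t$. For this reason we use two series of blocks. The first cancels the error of $R$, and the second cancels the terms $Z_\nu$ of the first.

{\bf Step 2: choice of the blocks.} The first series has one block for each $\nu$ with $|\nu|\leq\mu$, and the second has one for each $\nu$ with $|\nu|\leq\la'$. This fixes the number $L$ of factors $R$ in (\ref{rprime}), and $L\lesssim N$.

Since $R$ is symplectic, $d(i_E\omega)=-E^*\omega$. By the homotopy formula, the function $H(z)=\int_0^1\omega(E(tz),z)\,dt$ satisfies
$$\|E-X_H\|_0\leq C\|E\|_1^2\lesssim\var^2,\qquad |H|_{s,\la}\leq C_s|E|_{s,\la}.$$
Take a bump function $\chi$ supported inside $B_\rho$, equal to $1$ on $B_{\rho'}$, with $|\chi|_{s,\la}\leq C_s$. Define functions on $B'$ and numbers by
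$$H_1=-L\chi H,\quad c_\nu=c_\nu(H_1),\qquad H_2=-\frac1N\sum_{|\nu|\leq\mu}|c_\nu|Z_\nu,\quad c'_\nu=c_\nu(H_2).$$
Then
\begin{equation}\label{sizes}
|c_\nu|\lesssim N\var,\qquad\|H_1\|_{30a}\lesssim N\la^{30a},\qquad|c'_\nu|\lesssim\var,\qquad\|H_2\|_{30a}\lesssim\var\mu^{30a}.
\end{equation}
Let $\Theta_1,\dots,\Theta_{L-1}$ be the concatenation of the blocks $(\nu,c_\nu)$, $|\nu|\leq\mu$, and $(\nu,c'_\nu)$, $|\nu|\leq\la'$. The sum $\tau$ of the absolute values of the parameters of these controls satisfies
$$\tau\lesssim(N\var)^{1/2}\lesssim\var^{2/5},\qquad\text{and also}\qquad L\|E\|_2\lesssim\var^{4/5}.$$
By (ii), a control $\Theta$ with parameter $t$ satisfies $|\Theta-\id|_{s,\la'}\leq C_s\la'|t|$. So the sum $\sigma$ of Lemma \ref{lcomp}, taken over all the factors $R$ and $\Theta_i$ in (\ref{rprime}), satisfies $\sigma\lesssim\var^{2/5}$.

If $a_0$ is large in terms of $n,k$, and $\Lambda(a)$ is large, then $\tau\leq t_0(\la')^{-k}$ and $\sigma\leq1/\la'$. Thus the controls are defined, and Lemma \ref{lcomp} applies with $\la'$ in place of $\la$.

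{\bf Step 3: proof of (\ref{low}).} Apply (\ref{second}) to (\ref{rprime}). The remainder is $\lesssim\var^{6/5}$. The terms $Dv_i\,v_j$ containing a factor $E$ contribute at most $CL\|E\|_1\sigma\lesssim\var^{6/5}$. In the terms containing only controls, we keep the part of degree at most two in the parameters. By (ii), this makes an error $\lesssim\tau^3\lesssim\var^{6/5}$. The quadratic terms involving two different blocks cancel, because the linear terms of each block sum to zero.

By (\ref{block}), up to an error $\lesssim\var^{6/5}$, the map $E'$ on $B_{\rho'}$ equals
$$\Bigl(LE+\sum_{|\nu|\leq\mu}c_\nu[X_\nu,Y_\nu]\Bigr)+\Bigl(-X_{H_2}+\sum_{|\nu|\leq\la'}c'_\nu[X_\nu,Y_\nu]\Bigr)+\frac1N\sum_{|\nu|\leq\la'}|c'_\nu|X_{Z_\nu}.$$
On this ball $X_{H_1}=-LX_H$. By (\ref{tail}) and (\ref{sizes}), the three summands are respectively
$$\lesssim N\var^2+N\var^{3/2},\qquad\lesssim\var^{5/2},\qquad\lesssim\var/N.$$
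Hence $\|E'\|_0\leq C\la^{A-6a/5}$. Since $6/5>11/10$, this gives (\ref{low}) if $a_0$ is large in terms of $n$, and $\Lambda(a)$ is large.

{\bf Step 4: proof of (\ref{high}).} For $s\geq30a$, inequality (\ref{interp}) gives
$$|E|_{s,\la'}\leq C_s(\var+\la^{-s/10}|E|_{s,\la})\leq C_s\var(1+|E|_{s,\la}).$$
By (\ref{tame}),
$$|E'|_{s,\la'}\leq C_s(L|E|_{s,\la'}+\la'\tau)\lesssim\var^{2/5}(1+|E|_{s,\la}).$$
The exponent $A$ does not depend on $s$, so (\ref{high}) follows for large $a_0$.
\end{proof}

\begin{proposition}\label{pid}
Take the objects of Proposition \ref{pcontr} with $r=a_0$. There is an open ball $O\subset B$ centered at $0$ such that $\cls(\alpha,k)$ contains $\id|_O$ and the restriction of every control $\Theta$ to $O\cap\Theta^{-1}(O)$.
\end{proposition}

\begin{proof}
Increase $\Lambda(a)$ so that $\la'\geq2\la$ and $2C_{a,30a}\leq\la$ whenever $\la\geq\Lambda(a)$. On $B_{4/\la}$ one has $|R_0-\id|_{s,\la}\leq C_s\la^{-a_0-1}$. So the triple $(R_0,4/\la_0,\la_0)$ is $a_0$-good for some $\la_0\geq\Lambda(a_0)$.

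Apply Lemma \ref{lstep} repeatedly, obtaining triples $(R_j,\rho_j,\la_j)$. Since $\sum1/\la_j\leq2/\la_0$, all the radii are at least $2/\la_0$. Let $O$ be the open ball of this radius.

As long as $a$ is kept fixed, the triples remain $a$-good, by (\ref{low}) and (\ref{high}). Moreover, (\ref{high}) implies that $|R_j-\id|_{s,\la_j}\to0$ for every $s$. Together with (\ref{low}), this shows that after finitely many steps the triple is $(a+1)$-good and $\la_j\geq\Lambda(a+1)$. At that moment we replace $a$ by $a+1$ and continue. In this way we meet $a$-good triples with arbitrarily large $a$. For an $a$-good triple and $m\leq15a$, inequality (\ref{interp}) with $s=2m$ gives
$$\|R-\id\|_m\leq C_m\la^{m-a/2}.$$
Therefore $R_j\to\id$ on $O$ with all derivatives.

By induction, $R_j=W_j\circ R_0$, where $W_j$ is an admissible word or is empty. Indeed, if this holds for $R_j$, then $R_j\Theta=W_j\circ(R_0\Theta)$ is an admissible word for every control $\Theta$, by (i). So (\ref{rprime}) has the same form. Finally, the admissible words $R_j\Theta$ converge to $\Theta$ on $O\cap\Theta^{-1}(O)$.
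\end{proof}

\subsection{Proof of Theorem \ref{tloc}}

We first argue as in \cite[Subsection 4.1]{gl}. Let $\mathfrak g$ be the set of vector fields $X$ on $O$ whose flow maps $g_X^t$, for all $t\in\rr$, belong to $\cls(\alpha,k)$ wherever they are defined. This set is closed in the $C^\infty$-topology and is stable under multiplication by real numbers. It is a Lie algebra, because the flows of $X+Y$ and $\pm[X,Y]$ are the limits as $m\to\infty$ of
$$(g_X^{t/m}g_Y^{t/m})^m\qquad\text{and}\qquad(g_X^{t/m}g_Y^{t/m}g_X^{-t/m}g_Y^{-t/m})^{m^2}.$$
The maps $(\Phi^\nu_{t/m})^m$ and $(\Psi^\nu_{t/m})^m$ converge to the flows of $X_\nu$ and $Y_\nu$, for either sign of $t$. So $X_\nu,Y_\nu\in\mathfrak g$, by Proposition \ref{pid}. By (iii), $X_H\in\mathfrak g$ for every $H$ with compact support in $O$.

The flow of a time-dependent Hamiltonian with compact support in $O$ is a limit of compositions of autonomous flows. An $O$-Hamiltonian map agrees with such a flow on any given compact subset of its domain, as one sees by cutting off the Hamiltonian. Thus $\cls(\alpha,k)$ contains all $O$-Hamiltonian maps.

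Every symplectic germ $G$ fixing $0$ is $O$-Hamiltonian on a small ball. Indeed, join the identity to $dG(0)$ in $\Sp$, and join $dG(0)$ to $G$ by the maps $G(tz)/t$. The velocity fields are symplectic on contractible domains, hence Hamiltonian.

Let now $F$ and $z$ be as in Statement 2). By Lemma \ref{lmove} there are words with $W_1(z)=z_0$ and $W_2(z_0)=F(z)$. Near $z$ we have $F=W_2GW_1$, where $G$ is a symplectic germ fixing $z_0$. This proves Statement 2).

In particular, $W_1^{-1}$ belongs to $\cls(\alpha,k)$ on some ball $O'\subset O$ centered at $0$. Put $U=W_1^{-1}(O')$. If $F$ is $U$-Hamiltonian, then $G=W_1FW_1^{-1}$ is $O$-Hamiltonian, and $F=W_1^{-1}GW_1\in\cls(\alpha,k)$. This proves Statement 1). \qed

\section{Global rigidity. Proofs of Theorems \ref{tgrow}, \ref{tall} and Corollary \ref{crig}}

\subsection{Long trajectories}

Let $\Delta_0$ be either $\Delta$ or an isolated point of $\Delta$. Given mirrors $\Gamma_1,\dots,\Gamma_N$, put $\Gamma_0=\Gamma_{N+1}=\gamma$, and let $\Omega_i$ be the closed convex body bounded by $\Gamma_i$.

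\begin{lemma}\label{llong}
For every neighborhood $V_0$ of $\Delta_0$ there are $m\in\nn$ and $\delta_0>0$ with the following property. Let $N\geq m$, and let the mirrors be within Hausdorff distance $\delta\leq\delta_0$ of $\gamma$. Then there is a polygonal line $x_0\dots x_{N+1}$, $x_i\in\Omega_i$, of length at least $(N+1)(D-2\delta)$, such that the line $x_0x_1$ lies in $V_0$ and, for $1\leq i\leq N$, the map $T_{\Gamma_i}$ reflects the line $x_{i-1}x_i$ transversally at $x_i$ to the line $x_ix_{i+1}$.
\end{lemma}

\begin{proof}
Define the deficits of a polygonal line by $g_i=D+2\delta-|x_{i+1}-x_i|\geq0$. Let $[a,b]$ be a chord of length $D$ whose line $ab$ lies in $\Delta_0$. Choose reference points $\bar x_i\in\Omega_i$ within distance $\delta$ of $a$ for even $i$, and of $b$ for odd $i$. Their deficits are at most $4\delta$. In both cases below we maximize the length over a set containing this reference line, which gives the required bound on the length.

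{\bf Case 1: $\Delta_0=\Delta$.} Maximize the length over all $x_i\in\Omega_i$. Replacing $x_0,\dots,x_{m-1}$ by the reference points shows that $\sum_{i<m}g_i\leq D+4m\delta$. So the least of these deficits, $g_j$, is at most $D/m+4\delta$.

Next, replace $x_{j-1},x_{j-2},\dots,x_0$ by points within distance $2\delta$ of $x_{j+1}$ and $x_j$ alternately. This shows that $\sum_{i<j}g_i\leq j(g_j+4\delta)$. By the minimality of $g_j$,
$$g_0\leq g_j+4j\delta\leq D/m+4m\delta.$$
Choose $m$ large and then $\delta_0$ small. By compactness, the line $x_0x_1$ lies in $V_0$.

{\bf Case 2: $\Delta_0$ is an isolated point.} Choose $r<D/4$ so that $[a,b]$ is the only chord of length $D$ with ends in the closed balls of radius $r$ centered at $a$ and $b$. Maximize the length with $x_i\in\Omega_i$ constrained to the first ball for even $i$ and to the second for odd $i$. Let $e_i\leq r$ be the distance from $x_i$ to the center of its ball. By compactness, there is a non-decreasing function $\psi$, tending to $0$ at $0$ and depending only on $\gamma,a,b,r$, with
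$$\max(e_i,e_{i+1})\leq\psi(g_i+\delta).$$
Replacing the vertices with indices strictly between $p$ and $q$ by the reference points gives
\begin{equation}\label{window}
\sum_{p\leq i<q}g_i\leq e_p+e_q+4\delta(q-p),\qquad-1\leq p<q\leq N+2,
\end{equation}
where undefined terms are set to zero. So among any $m$ consecutive deficits there is one not exceeding $2r/m+4\delta$. Hence for each $i$ there are $p\leq i<q$ with $q-p\leq2m$ and $e_p,e_q\leq\psi(2r/m+5\delta)$. By (\ref{window}) again,
$$g_i\leq2\psi(2r/m+5\delta)+8m\delta.$$
Choose $m$ large and then $\delta_0$ small. Then all the $e_i$ are as small as we wish. In particular, all the vertices are interior to their balls, and the line $x_0x_1$ lies in $V_0$.

In both cases each $x_i$, $1\leq i\leq N$, is a local maximum on $\Omega_i$ of the function $|x-x_{i-1}|+|x-x_{i+1}|$. So it does not lie on the segment $[x_{i-1},x_{i+1}]$, which is the set of minima of this function. Let $u_i$ be the unit vector directed from $x_i$ to $x_{i+1}$. The gradient $u_{i-1}-u_i$ at $x_i$ is non-zero. Therefore $x_i\in\Gamma_i$, and this gradient is an exterior normal. This is the reflection law. Since $\langle u_{i-1},u_{i-1}-u_i\rangle>0$, the line $x_{i-1}x_i$ leaves $\Omega_i$ transversally at $x_i$.
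\end{proof}

\subsection{Growth of the action. Proofs of Theorem \ref{tgrow} and Corollary \ref{crig}}

\begin{proof}[Proof of Theorem \ref{tgrow}]
Choose $\Delta_0\subset V$ as above. Cover it by the interiors of finitely many closed coordinate balls contained in $V$, and let $K$ be the union of these balls. Take $m,\delta_0$ from Lemma \ref{llong} for the union $V_0$ of their interiors.

Let $\Delta_\eta$ be the set of lines containing two points that are within distance $\eta$ of $\gamma$ and at least $D-\eta$ apart. As $\eta\to0$, these compact sets decrease to $\Delta$. The set $\Delta$ has symplectic volume zero, since it consists of normals to $\gamma$. Fix $\eta\in(0,D)$ so that the volume of $\Delta_\eta$ is at most half the volume of each of the balls. Put $\delta=\min(\delta_0,\eta/12)$.

We may assume that $N\geq m$. Let $z_*$ be the initial line given by Lemma \ref{llong}, and let $B\subset K$ be a ball containing it. No tangency occurs on the connected set $B$. So every line $z\in B$ undergoes $N$ transversal reflections, as $z_*$ does. Let $x_1,\dots,x_N$ be its reflection points and $u_0,\dots,u_N$ its successive directions. Define the action
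$$S(z)=\sum_{i=1}^N\langle x_i,u_{i-1}-u_i\rangle=\sum_{i=1}^{N-1}\ell_i(z)+O(1),\qquad\ell_i=\langle x_{i+1}-x_i,u_i\rangle.$$
Here and below the constants are independent of $N$ and of the mirrors. Since $dx_i\perp u_{i-1}-u_i$, we have $dS=\beta-F^*\beta$. The set $F(B)$ lies in a fixed compact subset of $\mcl$. Therefore
\begin{equation}\label{osc}
\max_BS-\min_BS\leq C\bigl(1+\max_B\|dF\|\bigr).
\end{equation}

By Lemma \ref{llong}, $S(z_*)\geq N(D-2\delta)-O(1)$. On the other hand, the composition of the first $i$ reflections is injective and preserves volume. So it sends at least half of $B$ outside $\Delta_\eta$, and on that part $\ell_i\leq D-\eta$. Everywhere $\ell_i\leq D+2\delta$. Hence the mean value of $S$ on $B$ is at most $N(D-\eta/2+\delta)+O(1)$. The left-hand side of (\ref{osc}) is thus at least $N\eta/4-O(1)$. This proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{crig}]
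The map $(\Gamma,z)\mapsto T_\Gamma(z)$ is continuous when $\Gamma$ ranges over closed convex $C^1$-hypersurfaces containing no segments, with the $C^1$-topology. This is clear when $z$ is transversal to $\Gamma$ or disjoint from it. When $z$ is tangent, the reflection points of nearby pairs tend to the tangency point, and the angles of deflection tend to zero.

Let $\alpha_j$ be small enough for Theorem \ref{tgrow} to apply, and let words $F_j\in\mcs(\alpha_j,k)$ converge in $C^1(K)$. Their lengths are bounded, so along a subsequence they have the same length $N\geq1$.

If $\alpha_j\to0$, this subsequence converges pointwise to $T^N$. A diagonal choice of the $F_j$ gives the non-trivial implication in Statement 1).

If $\alpha_j=\alpha$ is small, then along a further subsequence the $N$ mirrors converge in $C^{k-1}$ to convex hypersurfaces of class $C^{k-1,1}$. These contain no segments, because the curvatures are uniformly positive. This gives Statement 2).

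Suppose that $\alpha_j\to0$ and $F_j\to\id$ in $C^1(K)$. Then $T^N=\id$ on $K$. So $T^{jN}=\id$ on $K$ for all $j$, which contradicts Theorem \ref{tgrow}. Hence, for small $\alpha$, no element of $\cls(\alpha,k)$ defined on $V$ is $C^1$-close to the identity on $K$. If $T^{-1}|_V$ belonged to $\cls(\alpha,k)$, then so would $T\circ T^{-1}|_V=\id|_V$. This proves Statement 3).
\end{proof}

\subsection{Arbitrary convex mirrors. Proof of Theorem \ref{tall}}

Place the origin inside $\gamma$. For a linear function $\varphi$ on $\rr^{n+1}$, let $\nabla\varphi$ be the gradient of its restriction to $S^n$, and put
$$\Lambda_\varphi=\{(u,-\nabla\varphi(u))\mid u\in S^n\}\subset\mcl.$$
The zero section $\Lambda_0$ lies in $\Pi$. Fix orthonormal vectors $v,e$.

Let $F=T_{\Gamma_N}\circ\dots\circ T_{\Gamma_1}$, and let $h_i(\xi)=\max_{x\in\Gamma_i}\langle x,\xi\rangle$ be the support functions of the mirrors. With $u_N=v$, set
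$$A(u_0)=\max_{u_1,\dots,u_{N-1}\in S^n}\sum_{i=1}^Nh_i(u_{i-1}-u_i).$$

{\bf Claim.} {\it If $u_0$ maximizes $\varphi+A$ on $S^n$, then $F$ sends the line of $\Lambda_\varphi$ with direction $u_0$ to a line with direction $v$.}

Consider a sequence $u_0,\dots,u_{N-1}$ maximizing $\varphi(u_0)+\sum h_i(u_{i-1}-u_i)$. Suppose that $u_{i-1}=u_i$. Replace $u_{i-1}$ by $u_{i-1}\cos t\pm\xi\sin t$, where $t>0$ and $\xi\perp u_{i-1}$ is a unit vector, and average over the two signs. The term $h_i$ increases by $\frac t2(h_i(\xi)+h_i(-\xi))+O(t^2)$, and $h_i(\xi)+h_i(-\xi)>0$. The other term containing $u_{i-1}$ is convex, so it decreases by at most $O(t^2)$. This contradicts maximality.

Thus $u_{i-1}\neq u_i$, and $x_i=\nabla h_i(u_{i-1}-u_i)$ is the point of $\Gamma_i$ with exterior normal $u_{i-1}-u_i$. Differentiation in $u_0$ shows that the line through $x_1$ with direction $u_0$ lies in $\Lambda_\varphi$. Differentiation in $u_i$ shows that $x_{i+1}-x_i$ is a multiple of $u_i$. So this line is reflected successively at $x_1,\dots,x_N$ and leaves with direction $v$. The claim is proved.

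Fix $\tau>0$. Cutting off the Hamiltonian of the geodesic flow on $TS^n$, we obtain a compactly supported Hamiltonian diffeomorphism $G$ of $\Pi$ that agrees near $\Lambda_0$ with the time $-\tau$ map of this flow. It tends to the identity as $\tau\to0$.

Let $\varphi=\var\langle e,\cdot\rangle$ with small $\var>0$. Both $G(\Lambda_\varphi)$ and $G(\Lambda_0)$ project diffeomorphically to $S^n$. The lines of $\Lambda_\varphi$ and $\Lambda_0$ whose images under $G$ have direction $v$ have the directions
$$w=v-\tau\var e+O(\var^2)\qquad\text{and}\qquad w'=v$$
respectively. Fix $\var$ so small that $\varphi(w)=-\tau\var^2+O(\var^3)<0=\varphi(w')$.

Suppose that words $F_j$ converge to $G$ in $C^1$ on compact subsets of $\Pi$. For large $j$ the manifolds $F_j(\Lambda_\varphi)$ and $F_j(\Lambda_0)$ also project diffeomorphically to $S^n$. So the corresponding directions $w_j,w'_j$ are unique, and they tend to $w,w'$. By the claim, $w_j$ maximizes $\varphi+A_j$ and $w'_j$ maximizes $A_j$, where $A_j$ is the function $A$ of the word $F_j$. Hence $\varphi(w_j)\geq\varphi(w'_j)$. In the limit $\varphi(w)\geq\varphi(w')$, a contradiction. Theorem \ref{tall} is proved. \qed

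\end{document}
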